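\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\def\RR{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Recurrence and the Number of Reeb Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every contact form on a standard contact sphere, the number of Reeb
chords grows at least linearly, along a sequence of lengths, for a
$C^\infty$--dense set of Legendrian submanifolds. It is infinite for a
generic one. In an arbitrary closed contact manifold, a Legendrian either
is a limit of Legendrians with linearly many chords with distinct
endpoints, or the Reeb flow has first integrals which separate its points.
\end{abstract}

\maketitle

\subsection*{The number of Reeb chords}
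Mohnke \cite{Mohnke} proved Arnold's conjecture \cite{Arnold} that every
closed Legendrian in a standard contact sphere has a Reeb chord. He pointed
out two things which his argument does not give: linear growth of the
number of chords, and a chord with distinct endpoints. We study both
questions up to a $C^\infty$--small perturbation of the Legendrian. The
contact form is arbitrary and is never perturbed.

Let $\alpha$ be a contact form on a closed manifold $M$ of dimension
$2n+1\ge3$, with Reeb flow $\phi^t$. Let $\cL$ be the space of non-empty
closed Legendrian submanifolds with the $C^\infty$ topology. It is locally
modelled on Fr\'echet spaces, so it is a Baire space. A {\em chord} of
$\Lambda\in\cL$ is a pair $(x,t)$ with $x\in\Lambda$, $t>0$ and
$y=\phi^t(x)\in\Lambda$. We call it {\em regular} if $y\ne x$ and
$d\phi^t(T_x\Lambda)\cap T_y\Lambda=0$. Let $N_\Lambda(T)$ be the number of
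chords with $t<T$, and $R_\Lambda(T)$ the number of regular ones. Both may
be infinite. Throughout, $g$ is any positive function with $g(T)/T\to0$ as
$T\to\infty$.

\begin{theorem}\label{sphere}
Let $\alpha$ be any contact form for the standard contact structure on
$S^{2n+1}$. Then
\[
\limsup_{T\to\infty}\frac{N_\Lambda(T)}{T}>0
\qquad\text{and}\qquad
\limsup_{T\to\infty}\frac{N_\Lambda(T)}{g(T)}=\infty
\]
hold on a dense and on a residual subset of $\cL$, respectively. In
particular a generic Legendrian has infinitely many chords. If all closed
orbits of $\alpha$ are non-degenerate, the same is true with $R_\Lambda$ in
place of $N_\Lambda$.
\end{theorem}

The sphere enters only through the existence of one chord. The rest works
in every closed contact manifold, with no assumption on fillings or
tightness. Regular chords persist under small perturbations. Hence
$\Lambda\mapsto R_\Lambda(T)$ is lower semicontinuous, and the set
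$\cU\subset\cL$ of Legendrians which have a regular chord is open.

\begin{theorem}\label{general}
Let $(M,\alpha)$ be any closed contact manifold.
\begin{itemize}
\item[(a)] We have $\limsup R_\Lambda(T)/T>0$ on a dense subset of $\cU$,
and $\limsup R_\Lambda(T)/g(T)=\infty$ on a residual subset of $\cU$.
\item[(b)] Every Legendrian which has a chord with distinct endpoints lies
in the closure $\overline{\cU}$. A generic Legendrian has either no chord
or infinitely many.
\item[(c)] Suppose $\Lambda\notin\overline{\cU}$. Then every Lipschitz
function $f$ on $\Lambda$ extends to a bounded, lower semicontinuous,
$\phi^t$--invariant function $F$ on $M$ which satisfies
\[
|F(w)-f(x)|\le \mathrm{const.}\,\mathrm{dist}(w,x)
\qquad\text{for all } x\in\Lambda,\ w\in M.
\]
Moreover, $\Lambda$ has a neighbourhood which meets the closure of each
Reeb orbit in a set of Hausdorff dimension at most $n+1$.
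\end{itemize}
\end{theorem}

Thus, up to perturbation, a weak form of complete integrability is the only
obstruction to Arnold's conjecture with distinct endpoints, and even to
linear growth. We do not prove that this obstruction is absent in general.
So we fall short of the chord conjecture itself: it is not established here
for all Legendrians in any new contact manifold.

Linear growth was obtained by Givental \cite{Givental} for Legendrians
isotopic to the standard $\RR P^n$ in $\RR P^{2n+1}$. In dimension three,
Colin, Hryniewicz and Rechtman \cite{CHR} found infinitely many chords for
every Legendrian knot when the flow has a Birkhoff section, which is a
generic condition. Chords with distinct endpoints are studied by Kang
\cite{Kang}, whose paper also shows that they need not exist for every
contact form on the sphere. Theorem~\ref{sphere} carries over, with the
same proof, to every contact manifold in which the chord conjecture is
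known. This includes all closed three-manifolds \cite{HT} and the classes
treated in \cite{Zhou,GZ,Shelukhin}. The idea of counting chords on average
by a change of variables is that of Ma\~n\'e's work on geodesic arcs
\cite{Mane}. Crofton formulas for finite-dimensional families of
Lagrangians are used, for upper bounds, by \c{C}ineli, Ginzburg and G\"urel
\cite{CGG}. We combine such a formula with Poincar\'e recurrence to get a
lower bound.

\subsection*{Legendrian families out of a Reeb chord}
Let $(x,\ell)$ be a regular chord of $\Lambda$. The two ends of the chord
can be moved independently of each other, and we use this to build a family
of Legendrians.

The Legendrians $\Lambda$ and $\phi^{-\ell}(\Lambda)$ both pass through
$x$. Their projections along the flow to a small transversal at $x$ are
transverse Lagrangian discs. Choose Darboux coordinates $(q,p)$ on the
transversal in which the first disc is $\{p=0\}$. The second is then a
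graph $q=\nabla h(p)$, and replacing $q$ by $q-\nabla h(p)$ turns it into
$\{q=0\}$. Adding a suitable flow coordinate $u$ we obtain a chart
$W=\{|q|,|p|,|u|<\epsilon\}$ centred at $x$, with $\epsilon\le1/2$, in
which $\alpha=du-p\,dq$ and
\[
\Lambda\cap W=\{p=0,\ u=0\},\qquad
\phi^{-\ell}(\Lambda)\cap W=\{q=0,\ u=0\}.
\]
Since $\phi^\ell(x)\ne x$ we may assume that $W$ and $\phi^\ell(W)$ have
disjoint closures.

Fix a function $\chi$ on $\RR^n$ with compact support in the open
$\epsilon$--ball, equal to $1$ on the $\epsilon/2$--ball. The parameter of
the family is $\theta=(a,b,A,B)$, where $a,b\in\RR^n$ and $A,B$ are
symmetric $n\times n$ matrices. Put
\[
f_0(q)=\chi(q)\big(a\cdot q+\tfrac12Aq\cdot q\big),\qquad
f_1(p)=\chi(p)\big(b\cdot p+\tfrac12Bp\cdot p\big).
\]
Replace $\Lambda\cap W$ by $\{p=\nabla f_0(q),\ u=f_0(q)\}$. Replace
$\Lambda\cap\phi^\ell(W)$ by the image under $\phi^\ell$ of
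\[
\{q=\nabla f_1(p),\ u=p\cdot\nabla f_1(p)-f_1(p)\}.
\]
The form $\alpha$ vanishes on both pieces. For small $\theta$ the result is
a closed embedded Legendrian $\Lambda_\theta$ which depends continuously on
$\theta$, and $\Lambda_0=\Lambda$.

For $0<\rho\le\epsilon/2$ let $D=\{|q|,|p|<\rho,\ u=0\}$. A {\em return} is
a pair $(z,s)$ with $z\in D$, $s>1$ and $z'=\phi^s(z)\in D$. We write
$z=(q,p)$ and $z'=(q',p')$. As $D$ is transverse to the flow, the returns
form a $2n$--dimensional manifold $\cR$ on which $z$ is a local coordinate.
We equip it with the measure $dz=dq\,dp$. The derivative
$S=\partial z'/\partial z$ is a symplectic matrix. Define
\[
P_S(A,B)=\det\left[\begin{pmatrix}I&-B\end{pmatrix}S
\begin{pmatrix}I\\A\end{pmatrix}\right].
\]

\begin{proposition}\label{family}
Every return $(z,s)$ with
\begin{equation}\label{match}
p-Aq=a,\qquad q'-Bp'=b,\qquad P_S(A,B)\ne0
\end{equation}
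gives a regular chord of $\Lambda_\theta$ of length less than $s+\ell+1$.
Different returns give different chords.
\end{proposition}

\begin{proof}
On $D$ the cut-off functions equal $1$. So the first two equations say that
$(z,u_0)\in\Lambda_\theta$ and $\phi^\ell(z',u_1)\in\Lambda_\theta$ for
some $|u_0|,|u_1|<\epsilon$. The flow takes the first point to the second
in time $s+\ell+u_1-u_0$, which lies in $(0,s+\ell+1)$. The endpoints are
distinct because they lie in $W$ and in $\phi^\ell(W)$. The condition
$P_S(A,B)\neq0$ says that $S$ maps the plane $\{p=Aq\}$ to a plane
transverse to $\{q=Bp\}$, which is the transversality required of a regular
chord. Finally, the chord determines $z$, $u_0$ and $u_1$, and therefore
$s$.
\end{proof}

Two estimates will show that there are many such returns. The first says
that $P_S$ cannot be small for all small $A$ and $B$, however complicated
$S$ may be. The singular values of a symplectic matrix $S$ are
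$\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$ with all $\lambda_i\ge1$. We put
$J(S)=\lambda_1\cdots\lambda_n\ge1$.

\begin{lemma}\label{jacobian}
For each $\delta>0$ there is $c_1>0$ such that for all symplectic matrices
$S$
\[
\int_{\|A\|,\|B\|<\delta}|P_S(A,B)|\,dA\,dB\ \ge\ c_1J(S).
\]
\end{lemma}

\begin{proof}
Let $\omega\big((q,p),(\tilde q,\tilde p)\big)=q\cdot\tilde p-p\cdot\tilde q$,
and define a bilinear form on $\bigwedge^n\RR^{2n}$ by
\[
\langle v_1\wedge\dots\wedge v_n,\ w_1\wedge\dots\wedge w_n\rangle
=\det\big(\omega(v_i,w_j)\big).
\]
Let $v_A$ and $w_B$ be the exterior products of the columns of
$\binom{I}{A}$ and of $\binom{B}{I}$. Then
$P_S(A,B)=\langle Sv_A,w_B\rangle$.

Let $E\subset\bigwedge^n\RR^{2n}$ be the span of all decomposable vectors
which represent Lagrangian planes. The vectors $v_A$ with $\|A\|<\delta$
span $E$. Indeed, a linear functional which vanishes on them vanishes on
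$v_A$ for every symmetric $A$, since $v_A$ is polynomial in $A$, and the
graphs of symmetric matrices are dense in the Lagrangian Grassmannian. In
the same way the $w_B$ with $\|B\|<\delta$ span $E$. Therefore
\[
\beta\longmapsto\int_{\|A\|,\|B\|<\delta}|\beta(v_A,w_B)|\,dA\,dB
\]
is a norm on the finite-dimensional space of bilinear forms on $E$. So it
is at least $c_1|\beta(v,w)|$ for all unit vectors $v,w\in E$, where $c_1$
depends only on $n$ and $\delta$.

Take $\beta(v,w)=\langle Sv,w\rangle$. We can write
$S=K_1\,\mathrm{diag}(\lambda,\lambda^{-1})\,K_2$ with $K_1,K_2$ orthogonal
and symplectic. Let $v$ and $w$ be unit vectors representing the Lagrangian
planes $K_2^{-1}\{p=0\}$ and $K_1\{q=0\}$. Then $|\beta(v,w)|=J(S)$.
\end{proof}

The second estimate is Poincar\'e recurrence in Khintchine's quantitative
form. Let $\cR(\tau)$ be the set of returns with $s\le\tau$.

\begin{lemma}\label{returns}
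For each $\rho$ there is $c_2>0$ such that $\cR(\tau)$ has measure at least
$c_2\tau$ for all large $\tau$.
\end{lemma}

\begin{proof}
Let $\mu$ be the invariant probability measure proportional to
$\alpha\wedge(d\alpha)^n$, and let $V=D\times(-\epsilon,\epsilon)\subset W$.
The Cauchy--Schwarz inequality and the invariance of $\mu$ give
\[
\tau^2\mu(V)^2\le\int_M\Big(\int_0^\tau1_V\circ\phi^t\,dt\Big)^2d\mu
\le2\tau\int_0^\tau\mu\big(V\cap\phi^{-t}(V)\big)\,dt.
\]
Hence the set of pairs $(w,t)\in V\times(2,\tau)$ with $\phi^t(w)\in V$ has
measure at least $\frac12\tau\mu(V)^2-2$. For such a pair write $w=(z,u)$
and $\phi^t(w)=(z',u')$. Then $(z,s)$ with $s=t+u-u'$ belongs to
$\cR(\tau+1)$. The map $(w,t)\mapsto\big((z,s),u,u'\big)$ is injective and
takes $d\mu\,dt$ to a constant multiple of $dz\,du\,du'$. Since $u$ and
$u'$ range over a bounded interval, the claim follows.
\end{proof}

\subsection*{Proof of linear growth}
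Theorem~\ref{sphere} and parts (a) and (b) of Theorem~\ref{general} rest on
the following bound for the mean number of chords.

\begin{theorem}\label{main}
Let $\Lambda\in\cU$, let $\Lambda_\theta$ be the family constructed above,
and let $\Theta$ be any sufficiently small open neighbourhood of
$\theta=0$. Then there is $c>0$ such that for all large $T$
\[
\int_\Theta R_{\Lambda_\theta}(T)\,d\theta\ \ge\ cT .
\]
\end{theorem}

\begin{proof}
Choose $0<\delta<1$ such that $\Theta$ contains all $\theta$ with
$|a|,|b|,\|A\|,\|B\|<\delta$. Choose $\rho<\min(\delta,\epsilon)/2$ and put
$\tau=T-\ell-1$. For fixed $A,B$ of norm less than $\delta$ consider
\[
\Psi:\cR(\tau)\longrightarrow\RR^n\times\RR^n,\qquad
\Psi(z,s)=(p-Aq,\ q'-Bp').
\]
Both components of $\Psi$ have length less than $2\rho<\delta$. In the
coordinates $(q,\,p-Aq)$ on the source one sees that the Jacobian of $\Psi$
is $\pm P_S(A,B)$. The solutions of \eqref{match} in $\cR(\tau)$ are
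therefore exactly the regular points of $\Psi$ over $(a,b)$. By
Proposition~\ref{family} their number is at most $R_{\Lambda_\theta}(T)$.
The area formula gives
\[
\int_{|a|,|b|<\delta}R_{\Lambda_\theta}(T)\,da\,db
\ \ge\ \int_{\cR(\tau)}|P_S(A,B)|\,dz .
\]
Integrating over $A$ and $B$ and using Lemma~\ref{jacobian} we find
\begin{equation}\label{weighted}
\int_\Theta R_{\Lambda_\theta}(T)\,d\theta
\ \ge\ c_1\int_{\cR(T-\ell-1)}J(S)\,dz .
\end{equation}
Since $J\ge1$, Lemma~\ref{returns} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}\,{\rm(a)} and {\rm(b)}]
Let $\cO\subset\cU$ be open and non-empty, and suppose that
$R_\Lambda(T)/T\to0$ for every $\Lambda\in\cO$. Then $\cO$ is covered by
the sets
\[
\{\Lambda\mid R_\Lambda(T)\le mT\text{ for all }T\ge1\},\qquad m=1,2,\dots,
\]
which are closed by lower semicontinuity. By Baire's theorem one of them
contains a non-empty open set $\cO'\subset\cO$. Pick $\Lambda\in\cO'$ and a
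bounded $\Theta$ so small that $\Lambda_\theta\in\cO'$ for
$\theta\in\Theta$. Dominated convergence gives
$T^{-1}\int_\Theta R_{\Lambda_\theta}(T)\,d\theta\to0$, which contradicts
Theorem~\ref{main}. This proves the first half of (a).

For the second half consider the open sets
\[
\cU_m=\{\Lambda\in\cU\mid R_\Lambda(T)>m\,g(T)\text{ for some }T>m\}.
\]
Each contains the dense set just found, so their intersection is residual
in $\cU$.

Now let $(x,t)$ be a chord of $\Lambda$ with endpoint $y\ne x$. Near $y$
write $\Lambda$ as the zero section of $J^1\RR^n$, with $y$ at the origin.
Replace it there by the $1$--jet of $\frac12Bq\cdot q$, cut off in a
neighbourhood of $y$ which does not contain $x$. The chord survives. It is
regular for all $B$ outside a proper algebraic subset. Hence
$\Lambda\in\overline{\cU}$.

Finally, $\overline{\cU}\setminus\cU$ is nowhere dense. A Legendrian
outside this set which has a chord either lies in $\cU$ or meets a closed
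orbit. In the second case the iterates of that orbit are infinitely many
chords. In the first case we apply (a) with $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
By \cite{Mohnke} every $\Lambda\in\cL$ has a chord. So $\Lambda$ either
lies in $\overline{\cU}$ or meets a closed orbit, of period $\ell$ say. In
the latter case $N_\Lambda(T)\ge T/\ell-1$. Both assertions about
$N_\Lambda$ now follow from Theorem~\ref{general}\,(a).

If $\alpha$ is non-degenerate, there are only finitely many closed orbits
of period at most $m$. In a standard neighbourhood of a Legendrian they
appear, near the zero section of $J^1\Lambda$, as finitely many segments
parallel to the $u$--axis. A generic small $1$--jet avoids these. The
Legendrians which meet such an orbit thus form a closed nowhere dense set.
By Baire's theorem the Legendrians which miss all closed orbits are dense,
and they lie in $\overline{\cU}$. Hence $\cU$ is open and dense, and
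Theorem~\ref{general}\,(a) applies.
\end{proof}

\subsection*{First integrals out of missing chords}
It remains to prove Theorem~\ref{general}\,(c). Fix a metric on $\Lambda$,
with distance $d$. By the Legendrian neighbourhood theorem (see
\cite{Geiges}) we can identify a neighbourhood of $\Lambda$ with
\[
\{(q,p,u)\in T^*\Lambda\times\RR\mid |p|<\epsilon,\ |u|<\epsilon\},
\qquad\alpha=du-p\,dq.
\]
For $0<\delta\le\epsilon$, a {\em $\delta$--passage} of a Reeb orbit is a
point $(q,p)$ with $|p|<\delta$ such that the orbit contains $(q,p,0)$. The
orbit then contains the whole segment $\{(q,p,u)\mid|u|<\epsilon\}$.

Cover $\Lambda$ by finitely many balls $B_i$, each relatively compact in a
larger coordinate ball, and choose cut-off functions $\chi_i$ supported in
the larger balls and equal to $1$ on $B_i$. Choose $\sigma>0$ such that any
two points at distance less than $\sigma$ lie in a common $B_i$.

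\begin{proposition}\label{cone}
If $\Lambda\notin\overline{\cU}$, there are $\delta,C>0$ with the following
property. Any two $\delta$--passages $(q,p)$ and $(q',p')$ of the same
orbit satisfy $d(q,q')<\sigma$, and
\[
|q-q'|\le C\,|p-p'|
\]
in the coordinates of every $B_i$ which contains $q$ and $q'$.
\end{proposition}

\begin{proof}
By Theorem~\ref{general}\,(b), no Legendrian in a neighbourhood of
$\Lambda$ has a chord with distinct endpoints. So there are $r\ge1$ and
$\eta>0$ such that, whenever $\|h\|_{C^r}<\eta$, the $1$--jet of $h$ lies
in the above neighbourhood and has no such chord. If $q\ne q'$, $dh(q)=p$
and $dh(q')=p'$, then the orbit meets this $1$--jet in two distinct points.
Hence no function with these differentials has $\|h\|_{C^r}<\eta$.

If $d(q,q')\ge\sigma$, take for $h$ the sum of two linear functions cut off
near $q$ and near $q'$. Then $\|h\|_{C^r}\le C_0(|p|+|p'|)$, with $C_0$
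independent of the points. This is a contradiction for small $\delta$.

If $q\ne q'$ both lie in $B_i$, put $e=(q'-q)/|q'-q|$ and
$v=(p'-p)/|q'-q|$. The symmetric matrix
\[
A=ve^{\top}+ev^{\top}-(v\cdot e)\,ee^{\top}
\]
satisfies $A(q'-q)=p'-p$ and $\|A\|\le3|v|$. The function
\[
h(\xi)=\chi_i(\xi)\Big(p\cdot(\xi-q)+\tfrac12A(\xi-q)\cdot(\xi-q)\Big)
\]
has the required differentials at $q$ and $q'$, and
$\|h\|_{C^r}\le C_0(\delta+|v|)$ after enlarging $C_0$. For
$\delta\le\eta/(2C_0)$ we conclude that $|v|\ge\eta/(2C_0)$, which is the
stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}\,{\rm(c)}]
By Proposition~\ref{cone}, the $\delta$--passages of one orbit over $B_i$
lie on the graph of a Lipschitz map $p\mapsto q$, and so do their limit
points. The closure of the orbit therefore meets
$\{|p|<\delta,\ |u|<\epsilon\}$ in a subset of finitely many products of an
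$n$--dimensional Lipschitz graph with an interval. This gives the bound on
the dimension.

The proposition also yields a constant $C_1$ such that
$d(q,q')\le C_1(|p|+|p'|)$ for any two $\delta$--passages of one orbit. Let
$f$ be a Lipschitz function on $\Lambda$ and put $K=C_1\,\mathrm{Lip}(f)$.
For $w\in M$ let $F(w)$ be the supremum of $\min f$ and of the numbers
\[
f(q')-K|p'|,\qquad (q',p')\text{ a $\delta$--passage of the orbit of }w.
\]
The function $F$ is bounded and invariant. It is lower semicontinuous,
because a $\delta$--passage persists and moves continuously when $w$ is
perturbed. Let $w=(q,p,u)$ with $|p|<\delta$. Then $(q,p)$ is itself a
$\delta$--passage, so $F(w)\ge f(q)-K|p|$. For every $\delta$--passage
$(q',p')$ of the same orbit,
\[
f(q')-K|p'|\le f(q)+K(|p|+|p'|)-K|p'|=f(q)+K|p|.
\]
Hence $|F(w)-f(q)|\le K|p|$. Since $f$ is Lipschitz and $F$ is bounded, the
estimate in (c) follows. In particular $F$ extends $f$.
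\end{proof}

{\em Remarks.} (1) If the Reeb flow has a dense orbit, the conclusion of
Theorem~\ref{general}\,(c) is impossible. So $\cU$ is dense, and a generic
Legendrian has infinitely many chords with distinct endpoints. This holds
in any closed contact manifold.\\
(2) The linear rate cannot be improved. For the Hopf flow on $S^{2n+1}$ a
generic Legendrian has finitely many regular chords in each period. Case
(c) does occur: a fibre of the unit cotangent bundle of the round
$\RR P^{n+1}$ embeds into the space of orbits, and so does every nearby
Legendrian.\\
(3) Suppose that at almost every point the sum of the positive Lyapunov
exponents is at least $h>0$. Then
$\limsup T^{-1}\log R_\Lambda(T)\ge h$ for generic $\Lambda\in\cU$. Indeed,
by the theorems of Poincar\'e and Oseledets, almost every $z\in D$ has
returns with $s\to\infty$ and $\liminf s^{-1}\log J(S)\ge h$. So
$\int_{\cR}J(S)e^{-h's}dz=\infty$ for all $h'<h$, and the right-hand side
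of \eqref{weighted} is not $O(e^{h'T})$ for any $h'<h$. The open sets
$\cU_m$ defined with $g(T)=e^{h'T}$ are therefore again dense.
\newline

{\em Problem.} Does every closed Legendrian in a standard contact sphere
have infinitely many chords, without perturbation? And can the conclusion
of Proposition~\ref{cone} hold simultaneously for all contact forms in a
$C^\infty$--open set? A negative answer to the second question would prove
the chord conjecture for generic pairs $(\alpha,\Lambda)$ in every closed
contact manifold.

\end{document}
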